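# REFINED SIGN-BALANCE FOR EVERY FORBIDDEN PATTERN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the permutations avoiding any given pattern of length at least three are sign-balanced up to an exponentially small fraction, even after they have been sorted by their Robinson-Schensted-Knuth shape. The result extends to all finitely based classes above sharp growth thresholds. The method also proves a conjecture of Madras and Liu: for every pattern, the ratio of consecutive counting numbers tends to the Stanley-Wilf limit.

## 1 Introduction

For $n\ge2$, half of the permutations in $\mathcal S_n$ are even. What remains of this balance when a pattern is forbidden has been studied since the work of Simion and Schmidt [16], who counted the even and the odd permutations avoiding a pattern of length three.

Their result has been refined in several ways. Adin and Roichman [1] took the last descent of a 321-avoiding permutation into account, and Mansour [13] treated 132-avoiding permutations. Reifegerste [14] found the joint distribution of the sign and the length $\mathsf{lis}$ of the longest increasing subsequence for the pattern 321. This problem led her to a formula for the sign of a permutation in terms of its tableaux [15], also found by Sjöstrand [17]. She applied it to the permutations avoiding both 213 and 231. Baxter and Jaggard [4] studied Wilf-equivalence among even permutations.

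These results rely on an explicit description of the permutations concerned, or on bijections between special classes. For most patterns, 1324 being the best known, not even the growth rate of the class has been determined. We show that no such knowledge is needed. For every pattern $\tau$ of length at least three there is an $\alpha>0$ such that, for large $n$,
$$\sum_{\lambda\vdash n}\ \Big|\sum_{\substack{\pi\in \mathrm{Av}_n(\tau)\\ \mathsf{sh}(\pi)=\lambda}}\mathsf{sign}(\pi)\Big|\ \le\ e^{-\alpha n}\,|\mathrm{Av}_n(\tau)|,$$
where $\mathsf{sh}(\pi)$ is the shape of the tableaux of $\pi$. Thus the sign is asymptotically uniform and independent of the whole shape, in particular of $\mathsf{lis}$. To our knowledge, even the convergence of the proportion of even permutations to $1/2$ was not known for a general pattern. We claim no credit for the question; we recall, without a reference at hand, that Albert, Atkinson and Vatter considered it for separable permutations.

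As in [15], the cancellation comes from elementary Knuth transformations. The difficulty is that such a transformation may create the forbidden pattern, and that performing one may block others far away. In Section 3 we remove this long-range dependence by means of a gridding of bounded degree. The gridding and the reduction to connected sets of points adapt ideas of Guillemot and Marx [5]. In Section 4 we show that all but an exponentially small fraction of the class admits linearly many usable transformations, and we prove the main result. The counting there is modelled on Kesten's pattern theorem for self-avoiding walks [7], with deletions in place of insertions.

Section 5 contains the consequences for the sign and shows that our growth conditions are sharp. There we also prove the conjecture of Madras and Liu [11] that $|\mathrm{Av}_{n+1}(\tau)|/|\mathrm{Av}_n(\tau)|$ converges for every $\tau$. Atapour and Madras [3] had established it, using Kesten's method, for all patterns of length at most five and for some longer ones.

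## 2 Definitions and notations

We regard $\pi\in\mathcal S_n$ as the set of *points* $(i,\pi_i)$, with *position* $i$ and *value* $\pi_i$. The *pattern* of a set of points is the permutation with the same relative order. Deleting points from $\pi$ means passing to the pattern of the remaining ones. The number of inversions of $\pi$ is $\mathsf{inv}(\pi)$.

Throughout, $\mathcal C=\mathrm{Av}(B)$ is the class of permutations containing no pattern from a finite nonempty set $B$, and $k\ge2$ bounds the lengths of the members of $B$. We put $\mathcal C_n=\mathcal C\cap\mathcal S_n$ and $a_n=|\mathcal C_n|$. All constants may depend on $B$, and $n$ is assumed to be large.

A *position swap* exchanges the entries in two positions $i,i+1$. A *value swap* exchanges two consecutive values. Every swap changes $\mathsf{inv}$ by $\pm1$.

A position swap is a *Knuth swap* if $\pi_{i-1}$ or $\pi_{i+2}$ lies between $\pi_i$ and $\pi_{i+1}$. Such an entry is called a *pivot*. On three consecutive letters, the Knuth swaps are $132\leftrightarrow312$ and $213\leftrightarrow231$. A value swap is a Knuth swap if it induces one on $\pi^{-1}$; this gives $132\leftrightarrow231$ and $213\leftrightarrow312$. By Knuth's theorem [10] and the symmetry of the correspondence, Knuth swaps preserve $\mathsf{sh}$.

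We prove two statements at once, and therefore work in one of two modes. Fix a complex number $q\ne1$ with $|q|=1$.

- In the *plain mode* all swaps are *allowed*. We put $\Lambda=1$ and $\Delta_n=\big|\sum_{\pi\in\mathcal C_n}q^{\mathsf{inv}(\pi)}\big|$.
- In the *Knuth mode* only Knuth swaps are allowed. We put $\Lambda=2$ and $\Delta_n=\sum_{\lambda\vdash n}\big|\sum_{\pi\in\mathcal C_n,\ \mathsf{sh}(\pi)=\lambda}q^{\mathsf{inv}(\pi)}\big|$.

A *gridding* divides the positions into consecutively numbered intervals, called *columns*, and the values into *rows*. Columns and rows are *lines*; we identify a line with the set of points in it. A *cell* is a nonempty intersection of a column and a row. When points are deleted, the remaining ones keep their lines. In the *$b$-grid* all lines have $b$ points, except possibly the last column and the last row.

For a gridded member of $\mathcal C$, the 0-1 matrix recording the places of the cells avoids the permutation matrices of $B$. So the theorem of Marcus and Tardos [12] and Klazar's count of pattern-avoiding matrices [9] give the following.

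**Theorem 2.1** *There is an integer $c\ge1$ with the following property. If a member of $\mathcal C$ is gridded with at most $m$ columns and at most $m$ rows, then it has at most $cm$ cells, and there are at most $c^m$ possibilities for the places of these cells.*

In particular, the $b$-grid of $\pi\in\mathcal C_n$ has at most $2cn/b$ cells when $n\ge b$.

## 3 Independent swaps – griddings of bounded degree

Fix integers $d\ge4c$ and $M\ge d$, and put $m=\lfloor 4n/M\rfloor+2$.

**Lemma 3.1** *To every $\pi\in\mathcal C_n$ one can assign a gridding $\Gamma(\pi)$, depending only on $n$ and on the places of the cells in the $d$-grid, such that*

a) *every line is a union of lines of the $d$-grid;*

b) *every line contains at most $M$ points and at most $d$ cells;*

c) *there are at most $m$ columns and at most $m$ rows.*

*Proof.* Start with the $d$-grid, which satisfies b). As long as possible, merge the first pair of adjacent parallel lines whose union satisfies b). Merging does not increase the number of cells in any other line, so a) and b) persist.

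At the end, let $m'$ be the larger of the numbers of columns and rows. There are $\lfloor m'/2\rfloor$ disjoint pairs of adjacent parallel lines. Each pair has more than $M$ points or more than $d$ cells. By Theorem 2.1,
$$(m'-1)/2\le n/M+cm'/d\le n/M+m'/4,$$
which is c). ∎

The *graph* of a gridded permutation has the lines as vertices and the cells as edges. Distances between lines refer to this graph. For $\Gamma(\pi)$ all degrees are at most $d$.

A set of points is *connected* if its cells form a connected subgraph. Its *trace* consists of its pattern and of the column and row numbers of its points, listed from left to right. The *type* of a gridded permutation is the set of traces of its connected sets of at most $k$ points.

**Lemma 3.2**

a) *If two gridded permutations have the same type and one of them belongs to $\mathcal C$, then so does the other.*

b) *Every $\pi\in\mathcal C_n$ has a set $W(\pi)$ of at most $K_d\,m$ points such that deleting points outside $W(\pi)$ does not change the type with respect to $\Gamma(\pi)$. Here $K_d$ depends on $d$ but not on $M$.*

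*Proof.* a) Suppose that one of the permutations contains an occurrence of $\beta\in B$. Split the occurrence into connected components, and choose for each a set with the same trace in the other permutation. Different components have no line in common. Hence the relative order of their points is determined by the line numbers, and the chosen sets together form an occurrence of $\beta$.

b) There are at most $cm$ choices for the first cell of a trace. The number of choices for its other cells and its pattern is bounded in terms of $d$ and $k$. For each trace in the type, put one set realizing it into $W(\pi)$. Deleting other points then loses no trace, and deletion never creates one. ∎

A swap of a gridded permutation is *free* if

- (F1) it is allowed and takes place inside one column (for a position swap) or one row (for a value swap), which in the Knuth mode also contains a pivot;
- (F2) it does not change the type.

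Under a swap inside a line, every point stays in its cell. For $\pi\in\mathcal C_n$, the word "free" refers to $\Gamma(\pi)$. By Lemma 3.2, a free swap leads to a member of $\mathcal C_n$.

**Proposition 3.3** *Let $\delta>0$ and $d\ge4/\delta$. Let $E_n$ be the number of $\pi\in\mathcal C_n$ with fewer than $\delta n$ free swaps. Then there is an $\alpha>0$ such that*
$$\Delta_n\le E_n+e^{-\alpha n}a_n.$$

*Proof.* Group the members of $\mathcal C_n$ according to the places of their cells in the $d$-grid. Within a group, the gridding $\Gamma$ and its graph are fixed. Call a swap *inner* if it takes place inside a line of the $d$-grid. A free inner swap does not leave the group, and at most $2n/d\le\delta n/2$ swaps are not inner.

Fix a group. Let $I$ be a set of inner swaps whose lines in $\Gamma$ have pairwise distances greater than $k$. These swaps commute. Write $I(\pi)$ for the set of those that are free for $\pi$.

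We claim that applying $e'\in I(\pi)$ does not change $I(\pi)$. Clearly $e'$ itself remains free. Let $e\in I$ be another swap, and let $\ell,\ell'$ be the lines of $e,e'$. The swap $e'$ moves only points of $\ell'$, and none of them lies in $\ell$. So (F1) for $e$ is unaffected.

Condition (F2) for $e$ concerns only traces having a cell in $\ell$. Such a trace has at most $k$ cells and is connected, so it has no cell in $\ell'$. Therefore $e'$ has no influence on whether the trace occurs, either before or after $e$ is applied. This proves the claim.

The group is thus partitioned into cubes, the cube of $\pi$ consisting of the $2^{|I(\pi)|}$ permutations obtained by applying a subset of $I(\pi)$. In the Knuth mode the shape is constant on each cube. The sum of $q^{\mathsf{inv}}$ over the cube is $q^{\mathsf{inv}(\pi)}$ times a product of $|I(\pi)|$ factors $1+q^{\pm1}$. Put $\theta=|1+q|/2<1$, with the convention $0^0=1$. Whatever set $I$ we choose for each group, we obtain
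$$\Delta_n\le\sum_{\pi\in\mathcal C_n}\theta^{|I(\pi)|}.\tag{1}$$

Now choose $I$ at random. Independently for each line, toss a fair coin and draw a uniform number $r\in\{1,\dots,M\}$. Put the $r$th swap of the line into $I$ if it exists and is inner, the coin shows heads, and the coins of all other lines within distance $k$ show tails.

A ball of radius $2k$ contains at most $R=d^{2k+1}$ lines. If $\pi$ has at least $\delta n$ free swaps, then at least $\delta n/(2M)$ lines contain a free inner swap. Among them we find $\delta n/(2MR)$ lines with pairwise distances greater than $2k$. These lines contribute to $I(\pi)$ independently, each with probability at least $2^{-R}/M$. Hence
$$\mathbb E\,\theta^{|I(\pi)|}\le\Big(1-\frac{1-\theta}{2^RM}\Big)^{\delta n/(2MR)}.$$
Taking expectations in (1) finishes the proof. ∎

## 4 The main result – creating swaps by deletion

It remains to bound $E_n$. We first describe places where a deletion creates a swap.

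Let $Q$ be a cell of the $b$-grid. Its *cross* $Z(Q)$ is the union of its column and its row. A cross has at most $2b$ points, and a point lies in at most $2b$ crosses.

We call $Q$ *flexible* if there are two sets $X,X'$ of points with $X\setminus Q=X'\setminus Q$ such that one of the following holds:

- both sets lie in the column of $Q$, and their patterns differ by an allowed position swap;
- both sets lie in the row of $Q$, and their patterns differ by an allowed value swap.

Here $|X|=|X'|=2$ in the plain mode and $|X|=|X'|=3$ in the Knuth mode. All other cells are *rigid*.

In the first case, delete all of the cross except $X$, or all of it except $X'$. Either way, the retained points occupy the same consecutive positions and the same set of values. So the two resulting permutations differ by an allowed swap. The second case is symmetric.

**Example 4.1** Suppose that the column of $Q$ reads $1\,2\,9\,3\,4$, and that $Q$ consists of the entries $1,2,3,4$. The sets $X=2\,9\,3$ and $X'=9\,3\,4$ have the patterns $132$ and $312$. Hence $Q$ is flexible in the Knuth mode.

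**Lemma 4.2** *Let $\eta>0$. If $b$ is large enough, then at most $(\Lambda+\eta)^n$ members of $\mathcal C_n$ have at most $n/b^2$ flexible cells in the $b$-grid.*

*Proof.* We first describe a rigid cell $Q$.

In the plain mode, $Q$ does not contain both $12$ and $21$, so it is monotone. If a point $z\notin Q$ lay horizontally between $x,x'\in Q$, then $\{x,z\}$ and $\{z,x'\}$ would have different patterns. So the positions of $Q$ are consecutive, and likewise its values.

In the Knuth mode, $Q$ does not contain one of $132,213$ together with one of $231,312$. Hence it avoids both $231$ and $312$, or both $132$ and $213$. That is, its pattern is layered or the reverse of a layered one, which leaves at most $2^{|Q|}$ possibilities.

Next let $z$ be a point above $Q$ that lies between two horizontally consecutive points $x,x'$ of $Q$.

- If $x,x'$ increase, then $x\,z\,x'$ has the pattern $132$. An increasing pair of $Q$ to the right of $z$ would give $312$. So the part of $Q$ to the right of $z$ is exactly its longest decreasing suffix.
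- If $x,x'$ decrease, then $x\,z\,x'$ has the pattern $231$. A decreasing pair of $Q$ to the left of $z$ would give $213$. So the part of $Q$ to the left of $z$ is exactly its longest increasing prefix.

Thus at most two gaps of $Q$ contain points above $Q$. By symmetry, at most two contain points below $Q$. In both modes, then, the positions of a rigid cell form at most five intervals, and so do its values.

Now suppose that $\pi$ has at most $n/b^2$ flexible cells. They contain at most $n/b$ points. Hence the positions split into at most $r=11cn/b$ intervals, each belonging to a single cell, and the same holds for the values. The permutation is determined by

- the places of its cells, and which cells are flexible;
- the two partitions into intervals;
- the cell to which each interval belongs (at most $b$ choices each);
- the pattern of each cell.

By Theorem 2.1, the first three items have $\exp(O(n\log b/b))$ possibilities. The patterns of the flexible cells have at most $b^{n/b}$. Those of the rigid cells have at most $2^{2cn/b}\Lambda^n$. The assertion follows. ∎

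Deletions can be undone at a bounded cost if a few points are spared. Put $h=16cb^3$, and call the leftmost point of each cell of the $h$-grid an *anchor*. A cell of the $b$-grid is *clear* if its cross contains no anchor.

**Lemma 4.3** *Let $\pi\in\mathcal C_n$.*

a) *All but at most $n/(4b^2)$ cells of the $b$-grid are clear.*

b) *Let $Q_1,\dots,Q_j$ be clear cells and $x_i\in Q_i$. Let $\sigma$ arise from $\pi$ by deleting some points of their crosses, but none of the $x_i$. Then $\pi$ can be reconstructed from $\sigma$, the points $x_i$ of $\sigma$, and one of $K_1$ symbols attached to each $x_i$. Here $K_1$ depends only on $b$.*

*Proof.* There are at most $2cn/h=n/(8b^3)$ anchors, each lying in at most $2b$ crosses. This gives a).

For b), assign each deleted point $w$ to a cross $Z(Q_i)$ containing it. The anchor of the $h$-cell of $w$ survives, and it shares a line of the $h$-grid with $x_i$. So in $\sigma$ it is at most $h$ steps from $x_i$ in one of the two coordinates. In each coordinate, the gap of $\sigma$ that contained $w$ is at most $h$ steps from this anchor. Such a gap contained at most $2h$ deleted points, since every line of the $h$-grid contains an anchor.

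For each of the at most $2b$ points $w$ assigned to $Z(Q_i)$, the symbol at $x_i$ records its anchor, its two gaps, and its ranks among the deleted points in these gaps. These data determine the order of all points in both coordinates. ∎

**Lemma 4.4** *There is a $\kappa\in(0,1]$ such that $a_{n+1}\ge\kappa a_n$ for large $n$.*

*Proof.* Take $b=4ck^2$ and $\pi\in\mathcal C_n$. The cells with at most $k^2$ points contain at most $n/2$ points in all. Hence at least $n/(2b)$ cells have more than $k^2$ points, and at least $n/(4b)$ of these are clear.

By the Erdős-Szekeres theorem, such a cell $Q$ contains a monotone sequence of $k$ points. Delete the rest of $Z(Q)$. The sequence becomes a monotone run with consecutive positions and consecutive values. Lengthen this run until the permutation has length $n+1$. The result belongs to $\mathcal C$, because an occurrence of a member of $B$ uses at most $k$ points of the run.

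By Lemma 4.3, we recover $(\pi,Q)$ from the result, the first position of the run, the number of added points, and one symbol. So $a_n\,n/(4b)\le(n+1)(2b+1)K_1\,a_{n+1}$. ∎

**Proposition 4.5** *For every $\eta>0$ there are $\delta>0$, $d\ge\max(4c,4/\delta)$ and $M\ge d$ such that*
$$E_n\le(\Lambda+\eta)^n+e^{-\delta n}a_n.$$

*Proof.* We choose the constants in the following order. Take $b$ from Lemma 4.2, and put
$$\gamma=\frac1{8b^4},\qquad K=16b+1+\frac{2k}\gamma,\qquad K_2=\kappa^{-2b}\,4^{K+1}K_1 .$$
Choose $\delta\le1/(8b)$ with $\gamma/(2\delta)\ge e^3K_2$. Let $d$ be a multiple of $b$ with $d\ge\max(4c,4/\delta)$. Finally, take $M$ so large that, for large $n$,
$$K_d\,m\le\frac n{8b^3}\qquad\text{and}\qquad\binom{n+m}{m}^2\le e^{\delta n}.\tag{2}$$

Let $\mathcal B$ be the set of $\pi\in\mathcal C_n$ with fewer than $\delta n$ free swaps and more than $n/b^2$ flexible cells. By Lemma 4.2, it suffices to show that $|\mathcal B|\le e^{-\delta n}a_n$.

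*The deletions.* Let $\pi\in\mathcal B$. Discard the flexible cells that are not clear and those whose cross meets $W(\pi)$. By Lemma 4.3 and (2), at least $n/(2b^2)$ cells remain. A cross meets at most $4b^2$ crosses, itself included. So we can fix $N=\lceil\gamma n\rceil$ of the remaining cells with pairwise disjoint crosses, and a pair $X,X'$ for each of them.

Put $j=\lceil\delta n\rceil$. For a set $J$ of $j$ of these cells, delete $Z(Q)\setminus X$ for every $Q\in J$. Call the result $\sigma$, and give it the gridding inherited from $\Gamma(\pi)$. By Lemma 3.2, it has the same type as $\pi$.

Keeping $X'$ instead of $X$ in one cross changes $\sigma$ by an allowed swap. This swap satisfies (F1), since each line of the $b$-grid lies in a line of $\Gamma(\pi)$. The swapped permutation is also obtained from $\pi$ by deleting points outside $W(\pi)$, so (F2) holds as well. Hence each $Q\in J$ produces a free swap of $\sigma$, and these $j$ swaps are distinct.

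*Few other swaps are free.* Choose $J$ uniformly at random. Call a swap of $\sigma$ *new* if one of its two points was adjacent in $\pi$, in the relevant coordinate, to a deleted point. There are at most $8$ new swaps for each deleted point, hence at most $16bj$ in all.

Any other swap of $\sigma$ is also a swap $e$ of $\pi$, with the same neighbouring points. So (F1) holds for it in $\sigma$ exactly when it holds in $\pi$. Fewer than $\delta n\le j$ of these swaps are free in $\pi$. Suppose that $e$ satisfies (F1) but changes the type of $\pi$. There are two cases.

- It removes a trace. Then it removes this trace from the type of $\sigma$ as well, and is not free there.
- It creates a trace. Fix, independently of $J$, a set of at most $k$ points that realizes this trace after the swap. Then $e$ can be free in $\sigma$ only if one of these points is deleted. This has probability at most $kj/N$.

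There are fewer than $2n$ swaps. So the expected number of free swaps of $\sigma$ is at most $16bj+j+2nkj/N\le Kj$. For at least half of the sets $J$, the permutation $\sigma$ therefore has at most $2Kj$ free swaps.

*Counting.* Consider the pairs $(\pi,J)$ with this last property. Such a pair is determined by the following data.

- The permutation $\sigma\in\mathcal C$, whose length lies between $n-2bj$ and $n$. By Lemma 4.4, there are at most $(2bj+1)\kappa^{-2bj}a_n$ choices.
- Its gridding. By (2), there are at most $e^{\delta n}$ choices.
- The $j$ swaps produced by $J$. They form a subset of the free swaps of $\sigma$, so there are at most $4^{Kj}$ choices.
- For each of these swaps, a retained point of its cell $Q$ and the symbol of Lemma 4.3. The point is one of the two swapped points or one of their two neighbours, so there are at most $(4K_1)^j$ choices.

Since $\binom Nj\ge(N/j)^j\ge(\gamma/2\delta)^j\ge(e^3K_2)^j$, we obtain
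$$\tfrac12|\mathcal B|\,(e^3K_2)^j\le(2bj+1)\,e^{\delta n}K_2^{\,j}\,a_n .$$
For large $n$ this gives $|\mathcal B|\le e^{-\delta n}a_n$. ∎

**Theorem 4.6** *Let $\mathcal C$ be a class defined by finitely many forbidden patterns. Let $q\ne1$ be a complex number of modulus $1$, and let $\eta>0$. Then there is an $\alpha>0$ such that, for large $n$,*
$$\Big|\sum_{\pi\in\mathcal C_n}q^{\mathsf{inv}(\pi)}\Big|\le e^{-\alpha n}|\mathcal C_n|+(1+\eta)^n\tag{3}$$
*and*
$$\sum_{\lambda\vdash n}\ \Big|\sum_{\substack{\pi\in\mathcal C_n\\ \mathsf{sh}(\pi)=\lambda}}q^{\mathsf{inv}(\pi)}\Big|\le e^{-\alpha n}|\mathcal C_n|+(2+\eta)^n.\tag{4}$$

*Proof.* Combine Propositions 3.3 and 4.5, once in each mode, and decrease $\alpha$ to absorb the sum of the two exponentially small terms. ∎

**Remark 4.7** Let $q=-1$, and forbid a decreasing pattern. Then $\mathcal C_n$ consists of all permutations whose shape has a bounded number of rows. By [15, Theorem 4.3], the absolute values in (4) are the squares $I_\lambda^2$ of the imbalances of these shapes. For other patterns, avoidance is in general not determined by the shape, and the inner sums are their substitute for $\pm I_\lambda^2$.

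## 5 Consequences

Kaiser and Klazar [6] proved that the counting sequence of a permutation class either agrees with a polynomial for large $n$ or is bounded below by the Fibonacci numbers. So Theorem 4.6 yields a dichotomy.

**Corollary 5.1** *Let $\mathcal C$ be defined by finitely many forbidden patterns, and let $r\ge2$.*

a) *Either $a_n$ is eventually a polynomial in $n$, or there is an $\alpha>0$ such that each residue of $\mathsf{inv}$ modulo $r$ is taken by a fraction $1/r+O(e^{-\alpha n})$ of $\mathcal C_n$.*

b) *Suppose that $\liminf a_n^{1/n}>2$, and let $\pi$ be uniform in $\mathcal C_n$. Then there is an $\alpha>0$ such that, for every residue $s$ and large $n$,*
$$\sum_{\lambda\vdash n}\Big|\,\mathbb P\big(\mathsf{sh}(\pi)=\lambda,\ \mathsf{inv}(\pi)\equiv s \bmod r\big)-\tfrac1r\,\mathbb P\big(\mathsf{sh}(\pi)=\lambda\big)\Big|\le e^{-\alpha n}.$$
*The same holds with $\mathsf{lis}$, or any other function of the shape, in place of $\mathsf{sh}$.*

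c) *Both conclusions hold for $\mathrm{Av}(\tau)$ whenever $\tau$ has length at least three.*

*Proof.* Take $\eta$ so small that the last term of (3), respectively (4), is exponentially smaller than $a_n$. Apply the theorem to the $r$th roots of unity $q\ne1$, and use Fourier inversion. The last sentence of b) follows from the triangle inequality.

For c), note that $\tau$ contains a pattern of length three. So $a_n$ is at least the $n$th Catalan number. ∎

For $r=2$ this is the statement announced in the introduction.

**Remark 5.2** Neither growth condition can be dropped.

The class $\mathrm{Av}(132,213,321)$ consists of the cyclic shifts of the identity. It has $a_n=n$, and for odd $n$ all its members are even.

The class $\mathrm{Av}(231,312)$ has $a_n=2^{n-1}$ and consists of involutions. By Schützenberger's theorem (see [15, Theorem 3.1]), the sign of an involution is determined by its shape. So for $q=-1$ the left side of (4) equals $2^{n-1}$, and the constant $2$ in (4) and in b) is best possible.

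We turn to the conjecture of Madras and Liu. We use the approximate log-convexity on which Kesten's ratio limit theorem [7] and the work of Atapour and Madras [3] are based. The new ingredient is the observation behind Proposition 4.5: an operation that creates a forbidden pattern can be made harmless only by deleting one of $k$ specified points.

**Theorem 5.3** *Let $\mathcal C$ be an infinite class defined by finitely many forbidden patterns. Then there is a constant $A>0$ such that, for large $n$,*
$$\frac{a_{n+2}}{a_{n+1}}\ge\frac{a_{n+1}}{a_n}-\frac An.\tag{5}$$
*If $a_n^{1/n}$ converges to $L$, then so does $a_{n+1}/a_n$. In particular, for every pattern $\tau$ of length at least two,*
$$\lim_{n\to\infty}\frac{|\mathrm{Av}_{n+1}(\tau)|}{|\mathrm{Av}_n(\tau)|}$$
*exists and equals the Stanley-Wilf limit of $\tau$.*

*Proof.* Call a point *crowded* if another point differs from it by at most $4c$ in both coordinates. Let $t(\pi)$ be the number of crowded points of $\pi$. A point that is not crowded is alone in its cell of the $4c$-grid. Hence $t(\pi)\ge n/2$ for $\pi\in\mathcal C_n$. Inserting a point changes $t$ by $O(1)$, since only points within distance $4c$ of its position or its value can change their status.

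A *site* of $\pi\in\mathcal S_n$ is a pair $x\in\{1,\dots,n+1\}^2$. We write $\pi+x$ for the permutation of length $n+1$ that contains the point $x$ and becomes $\pi$ when $x$ is deleted. The site is *near* if $x$ is crowded in $\pi+x$. There are $O(1)$ near sites with a given position or a given value, and so $O(n)$ in all.

For $\pi\in\mathcal C_n$, let $V(\pi)$ be the set of near sites $x$ with $\pi+x\in\mathcal C$, and put
$$u(\pi)=\sum_{x\in V(\pi)}\frac1{t(\pi+x)}.$$
The pairs $(\pi,x)$ with $x\in V(\pi)$ correspond to the members of $\mathcal C_{n+1}$ with a marked crowded point. So every function $f$ on $\mathcal C_{n+1}$ satisfies
$$\sum_{\rho\in\mathcal C_{n+1}}f(\rho)=\sum_{\pi\in\mathcal C_n}\ \sum_{x\in V(\pi)}\frac{f(\pi+x)}{t(\pi+x)}.\tag{6}$$
Taking $f=1$ shows that the sum of $u$ over $\mathcal C_n$ is $a_{n+1}$.

Fix $x\in V(\pi)$, and put $\rho=\pi+x$. Discard the $O(1)$ sites $y\in V(\pi)$ whose position or value is within $8c$ of that of $x$. Each remaining $y$ determines a near site $y'$ of $\rho$ such that deleting $x$ from $\rho+y'$ gives $\pi+y$. Different sites $y$ give different sites $y'$, and $t(\rho+y')=t(\pi+y)+O(1)$.

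Let $\beta(\rho,x)$ count those $y$ for which $\rho+y'\notin\mathcal C$. The sum $u(\pi)$ has $O(n)$ terms, each of size $O(1/n)$. Each term that is neither discarded nor counted by $\beta$ reappears in $u(\rho)$ with an error $O(1/n^2)$. Hence
$$u(\rho)\ge u(\pi)-O\Big(\frac{1+\beta(\rho,x)}n\Big).\tag{7}$$

Now fix $\rho\in\mathcal C_{n+1}$ and a near site $y'$ with $\rho+y'\notin\mathcal C$. Choose an occurrence of a member of $B$ in $\rho+y'$. The site $y'$ contributes to $\beta(\rho,x)$ only if $x$ belongs to this occurrence. Therefore the sum of $\beta(\rho,x)$ over all crowded points $x$ of $\rho$ is $O(n)$.

We apply (6) with $f=u$, then (7), and then the Cauchy-Schwarz inequality:
$$a_{n+2}\ \ge\ \sum_{\pi\in\mathcal C_n}u(\pi)^2-O\Big(\frac1n\Big)\sum_{\rho\in\mathcal C_{n+1}}\frac1{t(\rho)}\sum_{x\text{ crowded}}\big(1+\beta(\rho,x)\big)\ \ge\ \frac{a_{n+1}^2}{a_n}-O\Big(\frac{a_{n+1}}n\Big).$$
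This is (5).

Suppose now that $\log a_n=n\log L+o(n)$, and put $\varphi_n=a_{n+1}/a_n$. Let $0<\varepsilon<L/2$ and $\varepsilon'=\min\{1/2,\ \varepsilon/(2A)\}$.

If $\varphi_n\ge L+2\varepsilon$, then (5) gives $\varphi_i\ge L+\varepsilon$ for $n\le i\le(1+\varepsilon')n$. If $\varphi_n\le L-2\varepsilon$, then (5) gives $\varphi_i\le L-\varepsilon$ for $(1-\varepsilon')n\le i\le n$. In either case, multiplying these ratios contradicts $\log a_n=n\log L+o(n)$ once $n$ is large. Hence $\varphi_n\to L$.

For a single forbidden pattern, the limit of $a_n^{1/n}$ exists by Arratia [2] and is finite by Marcus and Tardos [12]. ∎

**Corollary 5.4** *Let $\tau$ have length at least three and Stanley-Wilf limit $L$. Let $e_n$ and $o_n$ be the numbers of even and odd permutations in $\mathrm{Av}_n(\tau)$. Then*
$$\lim_{n\to\infty}\frac{e_{n+1}}{e_n}=\lim_{n\to\infty}\frac{o_{n+1}}{o_n}=L\qquad\text{and}\qquad\limsup_{n\to\infty}|e_n-o_n|^{1/n}<L.$$

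*Proof.* Combine Corollary 5.1 with Theorem 5.3. ∎

**Remark 5.5** The constants $\alpha$ produced by our proof are very small. For $\tau=321$, the formula of Simion and Schmidt [16] shows that $\limsup|e_n-o_n|^{1/n}=2=\sqrt L$. We do not determine this rate for general patterns. The finiteness of $B$ is used in all parts of the argument, and we make no claim for classes with infinitely many forbidden patterns. For background on Knuth swaps and shapes, see [8].
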